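\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\wri}{wr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathcal{B}}

\title[On the Links-Gould R-matrix and its reduction]{On the Links-Gould R-matrix and tensor powers of the Alexander R-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kohli's theorem that the Links-Gould invariants $LG^{2,1}$ and $LG^{3,1}$ reduce to the square and the cube of the Alexander-Conway polynomial. In their usual bases the reduced R-matrices are Kronecker powers of one $4\times4$ matrix, so the traces that define the invariants are powers of one trace. We then obtain the same factorization for every $LG^{m,1}$ without computing its R-matrix.
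\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

To each quantum superalgebra $U_q(gl(m|n))$ is attached a two variable invariant of oriented links, the Links-Gould invariant $LG^{m,n}$. De Wit, Ishii and Links \cite{DIL} conjectured that these invariants reduce to powers of the Alexander-Conway polynomial $\Delta_L$. For $n=1$ their formula is
$$
LG^{m,1}(L;t_0,t_0^{-1})=\Delta_L(t_0)^m .
$$
Kohli \cite{Ko} proved it for $m=2,3$, up to a unit. He identifies the R-matrix representation of the braid group with the exterior algebra of a sum of Burau representations, by an induction on the number of strands that has sixteen cases when $m=2$. Two further isomorphisms relate the resulting factors to $\Delta_L$.

Kohli and Patureau-Mirand \cite{KPM} then proved the formula for all $m$, and theirs is the work closest to ours. They show that the reduced R-matrix is a tensor power of the Alexander R-matrix. To get there they use the product formula for the universal R-matrix, an integral form of the quantum superalgebra, the commutation relations of its root vectors, a divisibility property of $q$-exponentials and the density theorem. More recently, Harper and Kohli \cite{HK} found a determinant formula for $LG^{2,1}$, again through exterior algebras, which also yields the case $m=2$.

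The tensor factorization is thus due to \cite{KPM}. Our point is that it can be had with almost no work. For $m=2,3$ the reduced R-matrix, in the basis in which it is usually written, is a Kronecker power, with no signs to correct. One sees this by comparing diagonal blocks, and the theorem follows because the trace is multiplicative. No representation theory is involved. For general $m$ we do not compute the R-matrix at all. We use the standard principle that a braiding is determined by its values on the tensors whose first factor is a highest weight vector. One anticommutator then reduces the factorization to a check on four vectors.

Section~\ref{s:def} contains the definitions and the statement for $LG^{2,1}$. We factor its R-matrix in section~\ref{s:prod} and conclude in section~\ref{s:proof}. Section~\ref{s:gen} treats $LG^{3,1}$, and then all the $LG^{m,1}$.

\section{Definitions and main result}\label{s:def}

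\subsection{The Alexander-Conway polynomial}

Throughout, $\tau=t_0^{1/2}$ and $z=\tau-\tau^{-1}$. We write $\sigma_1,\dots,\sigma_{n-1}$ for the Artin generators of the braid group $B_n$, and $\wri(b)$ for the exponent sum of $b\in B_n$.

\begin{defn}(\textit{Trace of a braid})
Let $W$ be a finite dimensional vector space and $\mu\in\End(W)$. Let $R\in\End(W\otimes W)$ be an R-matrix, that is, an invertible operator such that $\rho_R(\sigma_i)=\id^{\otimes i-1}\otimes R\otimes\id^{\otimes n-i-1}$ defines a representation of each $B_n$ on $W^{\otimes n}$. For $b\in B_n$ we set
$$
T_{R,\mu}(b)=\frac1{\dim W}\,\trace\big((\id\otimes\mu^{\otimes n-1})\circ\rho_R(b)\big).
$$
\end{defn}

The Alexander-Conway polynomial $\Delta_L(t_0)$ is the link invariant that is $1$ on the unknot and satisfies $\Delta_{L_+}-\Delta_{L_-}=z\,\Delta_{L_0}$. It vanishes on split links.

\begin{defn}(\textit{The Alexander R-matrix})
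Let $V$ be the $\mathbb C(\tau)$-vector space with basis $(v_0,v_1)$. Write $v_{ij}=v_i\otimes v_j$ and $\B=(v_{01},v_{10})$. In the basis $(v_{00},\B,v_{11})$ of $V\otimes V$, set
\begin{equation}\label{eq:A}
A=(\tau)\oplus M\oplus(-\tau^{-1}),\qquad\text{where } M=\begin{pmatrix}0&1\\1&z\end{pmatrix}.
\end{equation}
Set also $h=\tau^{-1}\diag(1,-1)\in\End(V)$.
\end{defn}

It is classical that $A$ is an R-matrix and that it computes $\Delta_L$, see \cite{KS} or \cite[Appendix C]{Oh}. We include the usual proof of the second fact, to fix the normalization.

\begin{thm}\label{t:alex}
If $L$ is the closure of $b\in B_n$, then $T_{A,h}(b)=\Delta_L(t_0)$.
\end{thm}

\begin{proof}
From \eqref{eq:A} we read
$$
A-A^{-1}=z\,\id,\qquad \trace h=0,\qquad \trace_2\big((\id\otimes h)A\big)=\tau^{-1}\diag(\tau,\,z+\tau^{-1})=\id_V ,
$$
where $\trace_2$ is the partial trace over the second factor. By the first identity and the skein relation, both sides of the theorem extend to linear forms on the Hecke algebra $H_n=\mathbb C(\tau)[B_n]/(\sigma_i-\sigma_i^{-1}-z)$. They agree for $n=1$.

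For $n\geq2$, the algebra $H_n$ is spanned by the braids $b'$ and $b'\sigma_{n-1}b''$ with $b',b''\in B_{n-1}$ \cite[Section 4]{Jo}. On $b'\in B_n$ both forms vanish, since $\trace h=0$ and the closure is split. On $b'\sigma_{n-1}b''$ each form takes the value it has on $b'b''\in B_{n-1}$, by the third identity for one and by Markov moves for the other. We conclude by induction on $n$.
\end{proof}

\subsection{The invariant $LG^{2,1}$}

\begin{defn}\label{d:LG}
Let $W$ have basis $(e_1,e_2,e_3,e_4)$ and write $e_{ij}=e_i\otimes e_j$. Put $q=t_0^{1/2}t_1^{1/2}$ and $Y=((t_0-1)(1-t_1))^{1/2}$. The Links-Gould R-matrix $R$ \cite{DKL} multiplies $e_{11},e_{22},e_{33},e_{44}$ by $t_0,-1,-1,t_1$ respectively. Its other diagonal blocks are
$$
\begin{pmatrix}0&t_0^{1/2}\\ t_0^{1/2}&t_0-1\end{pmatrix}\quad\text{on }(e_{12},e_{21})\text{ and on }(e_{13},e_{31}),
$$
$$
\begin{pmatrix}0&t_1^{1/2}\\ t_1^{1/2}&t_1-1\end{pmatrix}\quad\text{on }(e_{24},e_{42})\text{ and on }(e_{34},e_{43}),
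$$
$$
\begin{pmatrix}0&0&0&1\\0&q^2-1&-q&-qY\\0&-q&0&Y\\1&-qY&Y&Y^2\end{pmatrix}\quad\text{on }(e_{14},e_{23},e_{32},e_{41}).
$$
With $\mu=\diag(t_0^{-1},-t_1,-t_0^{-1},t_1)$, the Links-Gould invariant of the closure $L$ of a braid $b$ is
$$
LG^{2,1}(L;t_0,t_1)=T_{R,\mu}(b).
$$
\end{defn}

\begin{rem}\label{r:sign}
We give $R$ the sign that makes $T_{R,\mu}$ invariant under stabilization, as in \cite{GHKKST}. The matrix printed in \cite{Ko} is $-R$. Using it multiplies the trace by the unit $(-1)^{\wri(b)}$.
\end{rem}

\subsection{The main result}

As in \cite{Ko}, the reduction $t_1=t_0^{-1}$ is made with the square roots
\begin{equation}\label{eq:red}
t_0^{1/2}=\tau,\qquad t_1^{1/2}=-\tau^{-1},\qquad q=-1,\qquad Y=z .
\end{equation}

\begin{thm}\label{t:main}
Every oriented link $L$ satisfies $LG^{2,1}(L;t_0,t_0^{-1})=\Delta_L(t_0)^2$.
\end{thm}

\section{The reduced R-matrix written as a tensor square}\label{s:prod}

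\begin{defn}
If $W=V^{\otimes m}$, we identify $W\otimes W$ with $(V\otimes V)^{\otimes m}$ by
$$
(v_{i_1}\otimes\dots\otimes v_{i_m})\otimes(v_{j_1}\otimes\dots\otimes v_{j_m})\longmapsto v_{i_1j_1}\otimes\dots\otimes v_{i_mj_m}.
$$
We denote by $A^{\boxtimes m}$ the operator $A^{\otimes m}$, viewed on $W\otimes W$ in this way.
\end{defn}

\begin{prop}\label{p:two}
Identify $W$ with $V\otimes V$ by $(e_1,e_2,e_3,e_4)=(v_{00},v_{01},v_{10},v_{11})$. Under the reduction \eqref{eq:red}, we have $R=A^{\boxtimes2}$ and $\mu=h^{\otimes2}$.
\end{prop}

\begin{proof}
Substituting \eqref{eq:red} in definition~\ref{d:LG} gives the last column of the following table.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{bases in }W\otimes W&\text{the same bases in }(V\otimes V)^{\otimes2}&\text{block of }R\\ \hline
e_{11}&v_{00}\otimes v_{00}&\tau^2\\
e_{22}\,;\ e_{33}&v_{00}\otimes v_{11}\,;\ v_{11}\otimes v_{00}&-1\\
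e_{44}&v_{11}\otimes v_{11}&\tau^{-2}\\
(e_{12},e_{21})\,;\ (e_{13},e_{31})&v_{00}\otimes\B\,;\ \B\otimes v_{00}&\tau M\\
(e_{24},e_{42})\,;\ (e_{34},e_{43})&\B\otimes v_{11}\,;\ v_{11}\otimes\B&-\tau^{-1}M\\
(e_{14},e_{23},e_{32},e_{41})&\B\otimes\B&M\otimes M
\end{array}
$$
By \eqref{eq:A} and the middle column, these are the blocks of $A\otimes A$. Finally, $\mu$ reduces to $\tau^{-2}\diag(1,-1,-1,1)=h\otimes h$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

The next lemma is the standard multiplicativity of braid traces. It is the last step of \cite{KPM}, and products of R-matrices are used for another invariant in \cite{GHKST}.

\begin{lem}\label{l:power}
For $m\geq1$, if $L$ is the closure of $b\in B_n$, then $T_{A^{\boxtimes m},\,h^{\otimes m}}(b)=\Delta_L(t_0)^m$.
\end{lem}

\begin{proof}
Think of the factors of $(V^{\otimes m})^{\otimes n}$ as an array with $m$ rows and one column for each strand. Grouping them by rows identifies this space with $(V^{\otimes n})^{\otimes m}$. By the definition of $A^{\boxtimes m}$, the generator $\sigma_i$ acts by $\rho_A(\sigma_i)$ on each row, so $b$ acts by $\rho_A(b)^{\otimes m}$. Likewise $\id\otimes(h^{\otimes m})^{\otimes n-1}$ becomes $(\id\otimes h^{\otimes n-1})^{\otimes m}$. Hence
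$$
T_{A^{\boxtimes m},\,h^{\otimes m}}(b)=\frac1{2^m}\trace\Big(\big((\id\otimes h^{\otimes n-1})\circ\rho_A(b)\big)^{\otimes m}\Big)=T_{A,h}(b)^m ,
$$
and theorem~\ref{t:alex} applies.
\end{proof}

Proposition~\ref{p:two} and lemma~\ref{l:power} give
$$
LG^{2,1}(L;t_0,t_0^{-1})=T_{A^{\boxtimes2},\,h^{\otimes2}}(b)=\Delta_L(t_0)^2 ,
$$
which proves theorem~\ref{t:main}.\qed

\section{Extending the proof}\label{s:gen}

For $I\subset\{1,\dots,m\}$, let $w_I=v_{i_1}\otimes\dots\otimes v_{i_m}\in V^{\otimes m}$, where $i_a=1$ if $a\in I$ and $i_a=0$ otherwise. The numbers $j_a$ are attached to a subset $J$ in the same way.

\subsection{The case $(3,1)$}

In \cite[Section 4.2]{Ko}, the reduced invariant $LG^{3,1}(L;t_0,t_0^{-1})$ is defined as $T_{S,\mu}(b)$, on a space with basis $(e_1,\dots,e_8)$. Here
$$
\mu=\tau^3\diag(1,-1,-1,-1,1,1,1,-1),
$$
and $S$ is $\tau^{-3}$ times the reduction of De Wit's R-matrix \cite{DW}. The blocks of $\tau^3S$ are listed below, with $ij$ standing for $e_i\otimes e_j$. The last column will be used in the proof.
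$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
\text{bases}&\text{block of }\tau^3S&(r,s)\\ \hline
11&\tau^3&(0,0)\\
22\,;\ 33\,;\ 44&-\tau&(1,1)\\
55\,;\ 66\,;\ 77&\tau^{-1}&(2,2)\\
88&-\tau^{-3}&(3,3)\\
(ij,ji)\text{ for }ij=12,13,14&\tau^2M&(0,1)\\
(ij,ji)\text{ for }ij=25,35,26,46,37,47&-M&(1,2)\\
(ij,ji)\text{ for }ij=58,68,78&\tau^{-2}M&(2,3)\\
(15,32,23,51)\,;\ (16,42,24,61)\,;\ (17,43,34,71)&\tau M^{\otimes2}&(0,2)\\
(48,76,67,84)\,;\ (38,75,57,83)\,;\ (28,65,56,82)&-\tau^{-1}M^{\otimes2}&(1,3)\\
(18,45,36,72,27,63,54,81)&M^{\otimes3}&(0,3)
\end{array}
$$
In each basis of the last three rows, we have exchanged the two middle vectors relative to \cite{Ko}.

\begin{thm}\label{t:three}
If $L$ is the closure of $b\in B_n$, then $T_{S,\mu}(b)=\tau^{6(n-1)-3\wri(b)}\,\Delta_L(t_0)^3$. So $LG^{3,1}(L;t_0,t_0^{-1})$ equals $\Delta_L(t_0)^3$ up to a unit, and exactly so for the normalized pair $(\tau^3S,\tau^{-6}\mu)$.
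\end{thm}

\begin{proof}
Identify $e_1,\dots,e_8$ with the vectors $w_I$ for
$$
I=\emptyset,\ \{1\},\ \{2\},\ \{3\},\ \{1,2\},\ \{1,3\},\ \{2,3\},\ \{1,2,3\}.
$$
Each basis in the table consists of the vectors $w_I\otimes w_J$ with prescribed $I\cap J$ and $I\cup J$, and the last column gives $r=|I\cap J|$ and $s=|I\cup J|$. In $(V\otimes V)^{\otimes3}$ this basis is a tensor product of $3-s$ copies of $v_{00}$, $r$ copies of $v_{11}$ and $s-r$ copies of $\B$. So $A^{\boxtimes3}$ acts on it by $\tau^{3-s}(-\tau^{-1})^rM^{\otimes s-r}$, which is the listed block. Thus $S=\tau^{-3}A^{\boxtimes3}$. Since $\mu=\tau^6h^{\otimes3}$, lemma~\ref{l:power} gives the formula.
\end{proof}

This completes the proof of the theorems of \cite{Ko}. We now show how to obtain the factorization when no matrix is at hand.

\subsection{The invariants $LG^{m,1}$}

We take $U_q(gl(m|1))$ as presented in \cite[Section 3.1]{KPM}. Weights are written in an orthogonal basis $\varepsilon_1,\dots,\varepsilon_{m+1}$, where $\langle\varepsilon_a,\varepsilon_a\rangle$ is $1$ for $a\leq m$ and $-1$ for $a=m+1$. The simple raising and lowering generators $E_a,F_a$, $1\leq a\leq m$, are odd only for $a=m$. The coproduct of $F_a$ is $F_a\otimes1+\mathsf K_a^{-1}\otimes F_a$, where $\mathsf K_a$ acts in weight $\lambda$ by $q^{\langle\varepsilon_a-\varepsilon_{a+1},\lambda\rangle}$.

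The invariant comes from the simple module $W$ of highest weight $\alpha\varepsilon_{m+1}$, for generic $q$ and $\alpha$. We set $\tau=q^\alpha$ and regard $\tau$ and $q$ as independent variables. This $q$ is the inverse of the one in section~\ref{s:def} and in \cite{DIL}, which makes no difference at $q=-1$.

The module $W$ is realized on $V^{\otimes m}$, with scalars extended, as follows. In the basis $(v_0,v_1)$ let
$$
x=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad y=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
and let $x_a,y_a,Z_a,h_a$ denote $x,y,Z,h$ acting on the $a$-th factor. The vector $w_I$ has parity $|I|$ and weight $\lambda_I=(\alpha+|I|)\varepsilon_{m+1}-\sum_{a\in I}\varepsilon_a$, and
$$
F_a=x_ay_{a+1},\quad E_a=y_ax_{a+1}\quad(a<m),\qquad F_m=x_m,\quad E_mw_I=[\alpha+|I|-1]\,y_mw_I ,
$$
where $[k]=(q^k-q^{-k})/(q-q^{-1})$. The defining relations follow from $x^2=y^2=0$ and $xy+yx=1$. The module is simple, since its weights are distinct and the generators connect all the $w_I$. Its highest weight vector is $w_\emptyset$.

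From now on, tensor products of operators are ungraded. Taking the sign rule into account, $F_a$ acts on $W\otimes W$ by $\Phi_a=F_a\otimes\id+k_a\otimes F_a$, where
$$
k_aw_I=q^{i_a-i_{a+1}}w_I\quad(a<m),\qquad k_mw_I=\tau^{-1}(-1)^{|I|}q^{i_m-|I|}w_I .
$$

All we need to know about the universal R-matrix is its triangular form (\cite{KT}, see \cite[Section 3.1]{KPM}). It acts by $1+\sum_l u_l\otimes u_l'$, where each $u_l$ strictly raises weights, followed by the scalar $q^{\langle\lambda,\lambda'\rangle}$ on tensors of weights $(\lambda,\lambda')$. Composing with the graded flip gives the braiding, a module automorphism of $W\otimes W$. Let $R$ be the braiding multiplied by $q^{\alpha^2}\tau^m$. The vector $w_\emptyset$ is even and is killed by the $u_l$, and $\langle\lambda_\emptyset,\lambda_J\rangle=-\alpha^2-\alpha|J|$. Therefore
\begin{equation}\label{eq:R}
R\,\Phi_a=\Phi_aR,\qquad R(w_\emptyset\otimes w_J)=\tau^{m-|J|}\,w_J\otimes w_\emptyset .
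\end{equation}
The pivotal element, with the parity included, acts by
\begin{equation}\label{eq:mu}
\mu\,w_I=(-1)^{|I|}q^{\langle2\rho,\lambda_I\rangle}w_I=\tau^{-m}\prod_{a\in I}\big({-q^{2(a-m)}}\big)\,w_I ,
\end{equation}
where $2\rho=\sum_{a\leq m}(m-2a)\varepsilon_a+m\varepsilon_{m+1}$.

\begin{defn}
If $L$ is the closure of $b$, then $LG^{m,1}(L;\tau,q)=T_{R,\mu}(b)$.
\end{defn}

This is the usual framing independent normalization. Indeed $\trace_2((\id\otimes\mu)R)$ is a scalar by Schur's lemma, and evaluating it on $w_\emptyset$ with \eqref{eq:R} and \eqref{eq:mu} gives $\tau^{-m}\tau^m=1$.

\subsection{Proof of the case $(m,1)$}

\begin{prop}\label{p:all}
The entries of $R$ are rational functions of $\tau$ and $q$ without a pole along $q=-1$. At $q=-1$ we have $R=A^{\boxtimes m}$.
\end{prop}

\begin{proof}
Write $\{f,g\}=fg+gf$. Set $D_m=\Phi_m$ and $D_a=\{\Phi_a,D_{a+1}\}$ for $a<m$. (At $q=-1$ these are the odd root vectors used in \cite{KPM}.) The operators $D_a$ commute with $R$, and their entries are Laurent polynomials in $\tau$ and $q$. We claim that
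\begin{equation}\label{eq:D}
D_a=x_a\otimes\id+h_a\otimes x_a\qquad\text{at }q=-1 .
\end{equation}
At $q=-1$ we have $k_m=h_m$, which is the claim for $a=m$. For $a<m$ we have $k_a=Z_aZ_{a+1}$, so
$$
\{F_a,x_{a+1}\}=x_a,\qquad\{F_a,h_{a+1}\}=\{k_a,x_{a+1}\}=0,\qquad k_ah_{a+1}=h_{a+1}k_a=h_a .
$$
Hence $\{F_a\otimes\id+k_a\otimes F_a,\ x_{a+1}\otimes\id+h_{a+1}\otimes x_{a+1}\}=x_a\otimes\id+h_a\otimes x_a$, and \eqref{eq:D} follows by descending induction. In other words, at $q=-1$ the operator $D_a$ acts on the $a$-th factor of $(V\otimes V)^{\otimes m}$ alone, by $d=x\otimes\id+h\otimes x$.

The four vectors $d^{\,i}v_{0j}$, $i,j\in\{0,1\}$, are
$$
v_{00},\qquad v_{01},\qquad dv_{00}=v_{10}+\tau^{-1}v_{01},\qquad dv_{01}=v_{11}.
$$
They form a basis of $V\otimes V$. By \eqref{eq:A}, the operator $A$ sends them to $\tau v_{00}$, $v_{10}$, $\tau\,dv_{00}$ and $-\tau^{-1}v_{11}=dv_{10}$. That is,
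\begin{equation}\label{eq:four}
A\,d^{\,i}v_{0j}=\tau^{1-j}\,d^{\,i}v_{j0}.
\end{equation}

Now let $D_I=D_1^{i_1}\cdots D_m^{i_m}$. Let $P$ and $Q$ be the square matrices whose columns, indexed by the pairs $(I,J)$, are respectively
$$
D_I(w_\emptyset\otimes w_J)\qquad\text{and}\qquad\tau^{m-|J|}D_I(w_J\otimes w_\emptyset).
$$
By \eqref{eq:R}, we have $RP=Q$. At $q=-1$ these columns become
$$
\bigotimes_{a=1}^m d^{\,i_a}v_{0j_a}\qquad\text{and}\qquad\bigotimes_{a=1}^m\tau^{1-j_a}d^{\,i_a}v_{j_a0}.
$$
The first family is a basis, so $P$ is invertible at $q=-1$ and $R=QP^{-1}$ has no pole there. By \eqref{eq:four}, the operator $A^{\boxtimes m}$ sends the first family to the second. So it equals $R$ at $q=-1$.
\end{proof}

\begin{thm}
For every $m\geq1$ and every oriented link $L$, we have $LG^{m,1}(L;\tau,-1)=\Delta_L(\tau^2)^m$.
\end{thm}

\begin{proof}
By proposition~\ref{p:all}, $R$ specializes at $q=-1$ to the invertible operator $A^{\boxtimes m}$, so $R^{-1}$ specializes to its inverse. By \eqref{eq:mu}, $\mu$ specializes to $h^{\otimes m}$. Lemma~\ref{l:power} gives the result.
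\end{proof}

\begin{rem}
This is the theorem of \cite{KPM}. Our argument says nothing about the conjecture of \cite{DIL} for $LG^{m,n}$ with $m,n>1$, which concerns other roots of unity.
\end{rem}

\end{document}
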